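# When is a band policy optimal? A characterization for cash management with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cash balance follows a Lévy process and can be raised or lowered at a fixed plus proportional cost. The holding cost is convex. For Brownian motion a band policy $(d,D,U,u)$ is known to be optimal, and the same has been conjectured for processes with jumps. We determine exactly when this is true. Band policies are optimal for all discount rates and costs if and only if the Lévy measure has a density that is nonincreasing away from the origin on each half-line. Under this condition a band policy also minimizes the long-run average cost. The same results hold for the classical discrete-time cash balance problem over an infinite horizon.

## 1. Introduction

### 1.1 The problem

Let $X$ be a Lévy process with respect to a filtration satisfying the usual conditions, with $X_0=0$ and Lévy measure $\nu$. Throughout, $\mathbb E|X_1|<\infty$ and $X$ is not identically zero.

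Fix $K,L>0$ and $k,\ell\ge0$. An adjustment of size $\xi$ costs
$$c(\xi)=K+k\xi\quad(\xi>0),\qquad c(\xi)=L+\ell|\xi|\quad(\xi<0),\qquad c(0)=0.$$
A *policy* $\pi$ consists of nondecreasing stopping times $\tau_n\to\infty$, with values in $[0,\infty]$, and nonzero $\mathcal F_{\tau_n}$-measurable adjustments $\xi_n$. The controlled balance is $Z_t=x+X_t+\sum_{\tau_n\le t}\xi_n$.

Let $h:\mathbb R\to[0,\infty)$ be convex. The discounted cost and the value function are
$$J_q(x,\pi)=\mathbb E\Big[\int_0^\infty e^{-qt}h(Z_t)\,dt+\sum_n e^{-q\tau_n}c(\xi_n)\Big],\qquad V(x)=\inf_\pi J_q(x,\pi).$$
The average cost is
$$\limsup_{T\to\infty}\frac1T\,\mathbb E\Big[\int_0^Th(Z_t)\,dt+\sum_{\tau_n\le T}c(\xi_n)\Big].$$
A policy is *optimal* if it minimizes the cost from every initial state. We use the standard condition under which adjustments in both directions can be worthwhile [7, 8]:
$$h'(-\infty)<-qk,\qquad h'(+\infty)>q\ell.\tag{H$_q$}$$
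Thus (H$_0$) says that $h(x)\to\infty$ as $|x|\to\infty$.

For $d<D\le U<u$, the *band policy* $(d,D,U,u)$ does nothing in $(d,u)$. It moves the balance to $D$ from $(-\infty,d]$ and to $U$ from $[u,\infty)$.

### 1.2 Previous results

**Brownian motion.** Constantinides and Richard [7] proved that a band policy is optimal for linear holding and shortage costs; see also Harrison, Sellke and Taylor [11]. Dai and Yao [8] proved this for convex $h$ under smoothness and growth conditions, for both cost criteria.

**Processes with jumps.** Bar-Ilan, Perry and Stadje [4] computed the cost of band policies for phase-type jumps. Yamazaki [17] did so for spectrally negative processes. In Section 5 of that paper he conjectured that a band policy is optimal under an assumption on $h$ such as convexity.

The strongest result we know is that of Lakner and Reed [12]. They give a verification theorem for general Lévy processes, which assumes that a smooth solution of band form exists. They also solve the case of Brownian motion with drift and exponential jumps.

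**Discrete time.** Girgis [10] solved the case in which one fixed cost vanishes. With two positive fixed costs, Neave [13] showed by example that band policies need not be optimal. He proved optimality for quasiconcave densities when $K=L$, $k=\ell=0$ and the loss is symmetric and quasiconvex. For general costs, Chen and Simchi-Levi [5] characterize optimal policies within a larger class. Failures of simple rules in related money-demand models appear in [1, 3].

### 1.3 New results

Call $\nu$ *unimodal* if it has a density that is nonincreasing on $(0,\infty)$ and nondecreasing on $(-\infty,0)$. Equivalently, both tails
$$N_+(z)=\nu((z,\infty)),\qquad N_-(z)=\nu((-\infty,-z))$$
are convex on $(0,\infty)$. No symmetry is required, and either side may vanish.

**Theorem 1 (sufficiency).** *Suppose $\nu$ is unimodal.*

*(a) If $q>0$ and (H$_q$) holds, a band policy is optimal for the discounted cost. The function $V(x)-px$ is quasiconvex for every $p\in[-k,\ell]$. The targets $D$ and $U$ minimize $V(x)+kx$ and $V(x)-\ell x$, respectively, and*
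$$\int_{\mathbb R}(V'+k)^-\,dx=K,\qquad \int_{\mathbb R}(V'-\ell)^+\,dx=L.\tag{1}$$

*(b) If (H$_0$) holds, a band policy is optimal for the average cost.*

**Theorem 2 (necessity).** *Suppose $\nu$ is not unimodal, and let $k=\ell=0$. For every sufficiently large $q$ there are $K,L>0$ and a piecewise linear convex $h$ satisfying (H$_q$) for which no band policy is optimal.*

The drift and the Gaussian coefficient therefore play no role in the answer.

Theorem 1 covers stable processes of index greater than one, and the tempered stable, variance gamma and normal inverse Gaussian processes. It also covers jump diffusions with two-sided hyperexponential or centered Gaussian jumps.

Theorem 2 applies to jumps of fixed size, Erlang jumps of order at least two, and Gaussian jumps with nonzero mean. In particular, the conjecture in [17] is false if convexity is the only shape assumption.

For the discrete-time problem, let $\zeta_1,\zeta_2,\dots$ be i.i.d., integrable and not a.s. zero. Set $Y_0=x+\xi_0$ and $Y_n=Y_{n-1}+\zeta_n+\xi_n$, where $\xi_n\in\mathbb R$ is chosen after observing $\zeta_1,\dots,\zeta_n$. Period $n$ costs $c(\xi_n)+h(Y_n)$. The law of $\zeta_1$ is *unimodal about zero* if its restriction to $\mathbb R\setminus\{0\}$ is unimodal in the sense above.

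**Theorem 3 (discrete time).** *The following are equivalent.*

1. *The law of $\zeta_1$ is unimodal about zero.*
2. *For every discount factor $\beta\in(0,1)$, all $K,L,k,\ell$, and every convex $h\ge0$ satisfying (H$_{1-\beta}$), a band policy minimizes the infinite-horizon discounted cost.*

*Under condition 1 and (H$_0$), a band policy also minimizes the average cost per period.*

### 1.4 Method

We start from an idea of Xia and Yao [16, Lemmas 4.2 and 4.4] on optimal switching of an Ornstein–Uhlenbeck process. They evaluate their equation at a hypothetical bad extremum. There the drift term vanishes, and convexity gives the source term a sign that yields a contradiction. This fixes the sign pattern of a marginal value, after which the fixed costs appear as areas, as in (1).

With jumps, one point is not enough, because the nonlocal term has no sign at a local extremum. We use three points instead. We split the quasiconvex envelope of $V(x)-px$ at the height of a flat piece. Jumps into the upper part add a convex function to the source term, and jumps into the lower part add a monotone one. These two facts restore the contradiction.

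The use of envelopes to prove shape properties comes from elliptic equations [2, 6]. We need no differentiability of $V$ and no smooth fit.

## 2. Dynamic programming

In this section $\nu$ is arbitrary, $q>0$, and $h$ satisfies (H$_q$) and is **Lipschitz** with constant $H$. Write
$$\mu=\mathbb EX_1,\qquad X_t^*=\sup_{s\le t}|X_s|,\qquad \rho_r=\inf\{t:|X_t|\ge r\}.$$
We have $\mathbb EX_t^*<\infty$ by [15, Theorem 25.18], and $\rho_r>0$ a.s. Also $\mathbb E\rho_r<\infty$, since $\mathbb P(|X_t|\ge2r)>0$ for some $t$.

For Lipschitz $f$, define
$$Mf(x)=\inf_{\xi\ne0}\{f(x+\xi)+c(\xi)\},\qquad S^{f,x}_t=\int_0^te^{-qs}h(x+X_s)\,ds+e^{-qt}f(x+X_t).$$
The variable $\sup_t|S_t^{f,x}|$ is integrable, so optional sampling applies at all stopping times. The next two lemmas are standard; we prove them in the form we need.

**Lemma 4.** *If $f$ is Lipschitz, $f\le Mf$, and every $S^{f,x}$ is a submartingale, then $f\le V$.*

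*Proof.* Take a policy of finite cost, and let $\Gamma_t$ be its discounted cost on $[0,t]$. Since $|f|\le\text{const}\cdot(1+h)$, we have $e^{-qt}\mathbb E|f(Z_t)|\to0$ along some sequence of times tending to infinity. Fix $t$ in this sequence and put
$$W_n=x+X_{t\wedge\tau_n}+\sum_{j\le n}\xi_j\mathbf 1_{\{\tau_j\le t\}}.$$
From $f\le Mf$ we obtain the integrable bounds
$$f(x)-e^{qt}\Gamma_t-\operatorname{Lip}(f)X_t^*\le f(W_n)\le f(Z_t)+e^{qt}\Gamma_t+2\operatorname{Lip}(f)X_t^*.$$
Use the submartingale property between interventions and $f\le Mf$ at interventions. This gives
$$f(x)\le\mathbb E\Gamma_t+\mathbb E[e^{-q(t\wedge\tau_n)}f(W_n)].$$
Let $n\to\infty$ by dominated convergence, and then let $t\to\infty$ along the sequence. ∎

**Lemma 5.** *The function $V$ is Lipschitz and $V\le MV$. Each $S^{V,x}$ is a submartingale. It is a martingale when stopped at the first exit of $x+X$ from the open set*
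$$\mathcal C=\{V<MV\}.$$

*Proof.* For Lipschitz $w$ put $\mathcal Tw(x)=\inf_\tau\mathbb ES_\tau^{w,x}$, allowing $\tau=\infty$. Let
$$f_0(x)=\mathbb E\int_0^\infty e^{-qt}h(x+X_t)\,dt,\qquad f_{n+1}=\mathcal TMf_n.$$
Both $M$ and $\mathcal T$ are monotone and preserve the class of nonnegative $(H/q)$-Lipschitz functions. Since $f_1\le f_0$, the sequence decreases to some $f$ in this class. Dominated convergence and interchange of infima give $f=\mathcal TMf$. In particular, $f\le Mf$.

We now use the basic theorem of optimal stopping ([9]; [14, Section 2]). If the cost process is right-continuous, left-continuous over stopping times and dominated by an integrable variable, then the value process is a submartingale, and it is a martingale until it first meets the cost process. These conditions hold for $S^{Mf,x}$ on $[0,\infty]$, because $Mf$ is continuous and $X$ is quasi-left-continuous. So $f$ has all the properties claimed for $V$, and $f\le V$ by Lemma 4.

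For the reverse inequality, fix $\varepsilon>0$. Intervene whenever the state leaves $\{f<Mf\}$. At the $n$th intervention, use the first rational $\xi\neq0$, in a fixed enumeration, that attains $Mf$ within $\varepsilon2^{-n}$. By the martingale property, the expected discounted cost through the $n$th intervention is at most $f(x)+\varepsilon$. Each intervention costs at least $\min(K,L)$, so the intervention times tend to infinity. Hence $V\le f+\varepsilon$. ∎

Put $G=MV-V\ge0$, and define
$$e_q(r)=\mathbb E\int_0^{\rho_r\wedge1}e^{-qt}dt>0,\qquad b_1=K+L+(k+\ell)\mathbb EX_1^*.$$

**Lemma 6.** *If $[x-r,x+r]\subset\mathcal C$, then*
$$\min_{[x-r,x+r]}h-q\,c(-x)\le qV(0)+\frac{b_1}{e_q(r)}.\tag{2}$$
*Consequently $G(x)\to0$ as $|x|\to\infty$.*

*Proof.* Let $\sigma=\rho_r\wedge1$. The martingale property and $V\le MV$ give
$$\begin{aligned}
0&=\mathbb E\Big[\int_0^\sigma e^{-qt}\big(h(x+X_t)-qV(x)\big)dt+e^{-q\sigma}\big(V(x+X_\sigma)-V(x)\big)\Big]\\
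&\ge e_q(r)\Big(\min_{[x-r,x+r]}h-qV(x)\Big)-b_1.
\end{aligned}$$
Now (2) follows from $V(x)\le V(0)+c(-x)$.

For fixed $r$, the left side of (2) tends to infinity with $|x|$, by (H$_q$). Since $G$ is Lipschitz, $G(x)\ge\varepsilon$ implies $[x-r,x+r]\subset\mathcal C$ for some $r=r(\varepsilon)>0$. So $\{G\ge\varepsilon\}$ is bounded. ∎

### Subtracting a linear function

Fix $p\in[-k,\ell]$ and set
$$F(x)=V(x)-px,\qquad g(x)=h(x)-qpx+p\mu,\qquad c_p(\xi)=c(\xi)+p\xi.$$
The function $g$ is convex and bounded below. For $\xi\ne0$ we have $c_p(\xi)\ge\kappa:=\min(K,L)$, and $c_p$ is nondecreasing in $|\xi|$ on each half-line. Moreover,
$$G(x)=\inf_{z\ne x}\{F(z)+c_p(z-x)\}-F(x).\tag{3}$$
Since $X_t-\mu t$ is a martingale, the martingale statements of Lemma 5 hold with $(F,g)$ in place of $(V,h)$.

Lemma 4, applied to $px+(\inf g)/q$, shows that $F$ is bounded below. By (3), $G\ge\inf F+\kappa-F$. Lemma 6 now shows that **the minimizers of $F$ form a nonempty compact subset of $\mathcal C$.**

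### Locally constant test functions

If $\varphi$ is Lipschitz and constant near $x$, put
$$I\varphi(x)=\int\big(\varphi(x+z)-\varphi(x)\big)\,\nu(dz).$$
The integral converges absolutely.

Suppose $\varphi$ is constant on $[x-2r,x+2r]$. Then $I\varphi$ is continuous on $[x-r,x+r]$. Up to time $\rho_r$, the process $\varphi(x+X_t)$ can change only by a jump at $\rho_r$. The compensation formula therefore gives, for stopping times $\sigma\le\rho_r$,
$$\mathbb E[e^{-q\sigma}\varphi(x+X_\sigma)]=\varphi(x)+\mathbb E\int_0^\sigma e^{-qt}(I\varphi-q\varphi)(x+X_t)\,dt.\tag{4}$$

**Lemma 7.** *Let $\varphi$ be Lipschitz and constant near $x$, with $\varphi(x)=F(x)$.*

*(a) If $\varphi\ge F$ on $\mathbb R$, then $I\varphi(x)-qF(x)+g(x)\ge0$.*

*(b) If $\varphi\le F$ on $\mathbb R$ and $x\in\mathcal C$, then $I\varphi(x)-qF(x)+g(x)\le0$.*

*Proof.* Take $r$ small and $\sigma=t\wedge\rho_r$. We have
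$$F(x)\le\mathbb E\Big[\int_0^\sigma e^{-qs}g(x+X_s)\,ds+e^{-q\sigma}F(x+X_\sigma)\Big],$$
with equality when $[x-r,x+r]\subset\mathcal C$. Compare $F(x+X_\sigma)$ with $\varphi(x+X_\sigma)$ and apply (4). Then divide by $t$ and let $t\downarrow0$, using right-continuity and bounded convergence. ∎

## 3. The three-point maximum principle

**Proposition 8.** *In the setting of Section 2, suppose $\nu$ is unimodal. Then $F(x)=V(x)-px$ is quasiconvex for each $p\in[-k,\ell]$.*

*Proof.* Let $m$ minimize $F$, and define
$$F_*(x)=\begin{cases}\inf_{z\le x}F(z),&x\le m,\\ \inf_{z\ge x}F(z),&x\ge m.\end{cases}$$
This function is Lipschitz, nonincreasing to the left of $m$, and nondecreasing to the right. We must show that $\Delta=F-F_*\ge0$ vanishes.

**Step 1: a flat piece starts at a point of $\mathcal C$.** Suppose $y<m$ and $\Delta(y)>0$. Put $a=F_*(y)$ and $\theta=\min(\kappa,\Delta(y))$. Take $w\le y$ and $z\ne w$.

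If $z\le y$, then $F(z)+c_p(z-w)\ge a+\kappa$. If $z>y$, then
$$F(z)+c_p(z-w)\ge F(z)+c_p(z-y)\ge F(y)=a+\Delta(y).$$
By (3),
$$G(w)\ge a+\theta-F(w)\qquad(w\le y).\tag{5}$$
Lemma 6 shows that $\{w\le y:F(w)\le a+\theta/2\}$ is compact. Hence $F(y_-)=a$ for some $y_-<y$. By (5), $G(y_-)\ge\theta$, so $y_-\in\mathcal C$.

Let $y_+$ be the first point to the right of $y$ where $F=a$. It exists because $F(m)\le a$. Then
$$y_-<y<y_+\le m,\qquad F_*=a\ \text{ on }[y_-,y_+].$$

If $\Delta(y)\ge\varepsilon$, then $y_-$ lies in the bounded set $\{G\ge\min(\kappa,\varepsilon)\}$. So the points $y<m$ with $\Delta(y)\ge\varepsilon$ form a bounded set. The same holds to the right of $m$, by reflection. Thus $\Delta$ tends to zero at infinity and attains its maximum.

**Step 2: test at the largest defect.** Suppose $\delta=\max\Delta>0$ is attained at $y$. By reflection we may assume $y<m$, and we use the notation of Step 1. The function $F_*+\delta$ lies above $F$, equals $F$ at $y$, and is constant near $y$. Lemma 7(a) gives
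$$IF_*(y)+g(y)-qa\ge q\delta>0.\tag{6}$$

**Step 3: split the envelope at height $a$.** For $\eta\ge0$ let
$$A_\eta=(F_*-a-\eta)^+,\qquad B=(a-F_*)^+,$$
so that $F_*=a+A_0-B$.

Fix $\eta>0$. Then $A_\eta$ vanishes on a neighborhood of $[y_-,m]$. For $\lambda\ge a+\eta$, the set $\{F_*\le\lambda\}$ is a closed interval with endpoints $s_\lambda<y_-$ and $t_\lambda>m$, possibly infinite. With $N_\pm(\infty)=0$, Tonelli's theorem gives
$$IA_\eta(x)=\int_{a+\eta}^\infty\big[N_+(t_\lambda-x)+N_-(x-s_\lambda)\big]\,d\lambda,\qquad x\in[y_-,m].$$
The tails $N_\pm$ are convex. Therefore
$$\Psi:=IA_\eta+g-qa\quad\text{is convex on }[y_-,m].$$

The function $B$ vanishes on $(-\infty,y_+]$. If $n$ is the density of $\nu$, then
$$IB(x)=\int_{y_+}^\infty B(w)\,n(w-x)\,dw\qquad(x<y_+).$$
Since $n$ is nonincreasing on $(0,\infty)$,
$$0\le IB(y_-)\le IB(y).\tag{7}$$

**Step 4: test at $y_-$ and at $m$.** Both points lie in $\mathcal C$.

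The function $a+A_\eta-B$ lies below $F$ and equals $a=F(y_-)$ near $y_-$. Lemma 7(b) gives
$$\Psi(y_-)\le IB(y_-).$$
The function $F(m)+A_\eta$ also lies below $F$, because $\min F=F(m)\le a$. It equals $F(m)$ near $m$. Lemma 7(b) gives
$$\Psi(m)\le q(F(m)-a)\le0\le IB(y_-).$$
Convexity of $\Psi$ and (7) now yield
$$\Psi(y)\le IB(y_-)\le IB(y).$$
Let $\eta\downarrow0$. By monotone convergence,
$$IA_0(y)-IB(y)+g(y)-qa\le0.$$
Since $IF_*(y)=IA_0(y)-IB(y)$, this contradicts (6). ∎

## 4. Proof of Theorem 1(a)

### 4.1 Lipschitz holding costs

Let $D$ be the smallest minimizer of $V(x)+kx$, and let $U$ be the largest minimizer of $V(x)-\ell x$. If $k+\ell=0$, then $D\le U$ by definition. Otherwise, adding the two minimality inequalities gives $(k+\ell)(U-D)\ge0$, so again $D\le U$.

Put $F(x)=V(x)+kx$. By Proposition 8,
$$\inf_{\xi>0}\{V(x+\xi)+c(\xi)\}-V(x)=K+F(\max(x,D))-F(x).$$
This expression is nonnegative, continuous and nondecreasing, and it equals $K$ for $x\ge D$. Its zero set is therefore $(-\infty,d]$ for some $d<D$, where for now $d=-\infty$ is allowed. On this set the infimum is attained by moving to $D$.

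Likewise, downward interventions attain $V$ exactly on a set $[u,\infty)$ with $u>U$, by moving to $U$. Hence $\mathcal C=(d,u)$. Both endpoints are finite by (2), and
$$V(x)=\begin{cases}V(D)+K+k(D-x),&x\le d,\\ V(U)+L+\ell(x-U),&x\ge u.\end{cases}\tag{8}$$
Quasiconvexity and (8) give (1).

Under the band policy, the gaps between interventions dominate i.i.d. copies of $\rho_r$, where $r=\min(D-d,u-U)$. So $\tau_n\to\infty$. Lemma 5 and (8) give
$$V(x)=\mathbb E\big[\Gamma_{t\wedge\tau_n}+e^{-q(t\wedge\tau_n)}V(Z_{t\wedge\tau_n})\big].$$
Since $Z$ stays in $(d,u)$, letting $n\to\infty$ and then $t\to\infty$ shows that the band policy costs $V(x)$.

### 4.2 Uniform bounds and general holding costs

Now let $h\ge0$ be any convex function satisfying (H$_{q_0}$), with $q_0>0$. Let $h_R$ equal $h$ on $[-R,R]$ and continue along supporting lines outside. Choose $R_0$ so that $h_{R_0}$ satisfies (H$_{q_0}$). For $R\ge R_0$ the function $h_R$ is convex and Lipschitz, and $0\le h_{R_0}\le h_R\le h$.

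Apply §4.1 to $h_R$ and any $q\in(0,q_0]$. **We claim that the resulting bands lie in one bounded interval, independent of $R$ and $q$.**

The compensation formula gives
$$\mathbb E|X_{\rho_1}|\le2+\mathbb E\rho_1\int_{|z|>1}|z|\,\nu(dz)<\infty.$$
The band policy $(-1,0,0,1)$, started at zero, has i.i.d. cycles. Since $1-\mathbb Ee^{-q\rho_1}\ge q\,e_{q_0}(1)$, it gives
$$qV(0)\le b_0:=\max_{[-1,1]}h+\frac{\mathbb E\,c(-X_{\rho_1})}{e_{q_0}(1)}.\tag{9}$$
By (2), every $x\in(d+1,u-1)$ satisfies
$$\min_{[x-1,x+1]}h_{R_0}-q_0c(-x)\le b_0+b_1/e_{q_0}(1).$$
Lemma 7(b) at $D$, with $p=-k$ and a constant test function, gives $h_R(D)\le qV(D)+k\mu$. Hence
$$h_{R_0}(D)-q_0c(-D)\le b_0+k\mu.$$
By (H$_{q_0}$), these inequalities confine both $(d+1,u-1)$ and $D$ to a fixed bounded set. The first bound proves the claim when $u-d>2$, and the second proves it when $u-d\le2$.

Fix $R$ so large that all these bands lie in $(-R,R)$. The optimal band for $h_R$ has the same cost under $h$ as under $h_R$. Every policy costs at least as much under $h$ as under $h_R$. So the band is optimal for $h$, and the two value functions coincide. Taking $q=q_0$ proves Theorem 1(a). ∎

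## 5. Proof of Theorem 1(b)

Condition (H$_0$) implies (H$_{q_0}$) for small $q_0>0$. Fix $R$ as in §4.2 and let $H=\operatorname{Lip}(h_R)$. For $q\le q_0$, write $V_q$ and $(d_q,D_q,U_q,u_q)$ for the value function and the optimal band.

**A uniform Lipschitz bound.** Suppose $|x-y|<\min(D_q-d_q,u_q-U_q)$. Let $\tau\le\rho_{2R}$ be the exit time of $y+X$ from $(d_q,u_q)$. The optimal target from $y+X_\tau$ can be reached from $x+X_\tau$ by an adjustment in the same direction. By (8),
$$V_q(x+X_\tau)-V_q(y+X_\tau)\le\max(k,\ell)|x-y|.$$
Apply Lemma 5 at time $\tau$, as an inequality from $x$ and as an equality from $y$. This gives
$$V_q(x)-V_q(y)\le\big(H\,\mathbb E\rho_{2R}+\max(k,\ell)\big)|x-y|.$$
Subdividing intervals extends the bound to all $x,y$.

**Passing to the limit.** By this bound, (9) and §4.2, there is a sequence $q\downarrow0$ along which
$$qV_q(0)\to\gamma,\qquad V_q-V_q(0)\to w,\qquad (d_q,D_q,U_q,u_q)\to(d,D,U,u).$$
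Here $w$ is Lipschitz and the convergence to $w$ is locally uniform. Identity (8) holds for $w$. Since $K,L>0$, it forces $d<D\le U<u$.

Fix $x\in(d,u)$, and let $\sigma_\varepsilon$ be the exit time of $x+X$ from $(d+\varepsilon,u-\varepsilon)$. For $\varepsilon>0$ this interval eventually lies in $(d_q,u_q)$. Pass to the limit in the stopped martingales $S^{V_q,x}-V_q(0)$. We find that
$$w(x+X_t)+\int_0^t\big(h(x+X_s)-\gamma\big)\,ds\tag{10}$$
is a martingale when stopped at $\sigma_\varepsilon$. The limit is justified by domination by a multiple of $1+t+X_t^*$.

As $\varepsilon\downarrow0$, quasi-left-continuity gives $\sigma_\varepsilon\uparrow\sigma_0$ and $X_{t\wedge\sigma_\varepsilon}\to X_{t\wedge\sigma_0}$ a.s. So (10) is also a martingale when stopped at $\sigma_0$.

As in §4.1, the expected cost of the limiting band policy on $[0,T]$ is therefore
$$\gamma T+w(x)-\mathbb Ew(Z_T),$$
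from any initial state $x$. Since $Z_T$ is bounded, its average cost is $\gamma$.

**Lower bound.** If $a(T)$ is the expected cost of any policy $\pi$ on $[0,T]$, then
$$qV_q(x)\le qJ_q(x,\pi)=q^2\int_0^\infty e^{-qT}a(T)\,dT.$$
Letting $q\downarrow0$ along the sequence gives $\gamma\le\limsup_T a(T)/T$. ∎

## 6. Proof of Theorem 2

By reflection, assume that $N_+$ is not convex. We make positive balances so expensive that an upward jump past zero essentially forces a costly withdrawal. The risk of such a jump then acts as a nonconvex addition to the holding cost.

### 6.1 Choice of costs

For $\eta>0$ let $v(x)=\min(x^+/\eta,1)$. For $x<0$ put
$$\Phi(x)=Iv(x)=\frac1\eta\int_0^\eta N_+(s-x)\,ds.$$
This function is nonnegative and locally Lipschitz. As $\eta\downarrow0$ it converges pointwise to $N_+(-x)$, so we may fix $\eta$ for which it is not convex.

Choose $x_1<x_2<x_3<0$ such that $\Phi(x_2)$ lies strictly above the chord over $[x_1,x_3]$. Among the affine minorants of $\Phi$ on $[x_1,x_3]$, let $\psi$ have the largest value at $x_2$. Then $\psi(x_2)<\Phi(x_2)$. Moreover, $\psi=\Phi$ at some points $x'\in[x_1,x_2)$ and $x''\in(x_2,x_3]$, since otherwise a small rotation would increase $\psi(x_2)$.

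Let $a=\max_{[x_1,x_3]}\psi$ and $E=[x_1-1,x_3/2]$. Define
$$h_0(x)=a-\psi(x)+\Lambda\operatorname{dist}(x,[x_1,x_3]),\qquad f=h_0+\Phi\ \text{ on }(-\infty,0).$$
For large $\Lambda$, the function $h_0$ is nonnegative, convex and satisfies (H$_0$), and
$$f\ge a\text{ on }E,\qquad h_0\ge a\text{ off }E,\qquad f(x')=f(x'')=a<f(x_2).\tag{11}$$
Fix such a $\Lambda$ and put $b=(f(x_2)-a)/2>0$. Take
$$h(x)=h_0(x)+\frac q\eta x^+,\qquad K=\frac bq,\qquad L=1,\qquad k=\ell=0.$$
Section 2 applies with $p=0$. All limits below are as $q\to\infty$.

### 6.2 Three estimates

**(i) $V\to v$ uniformly on $\mathbb R$.** Put $\omega_q=\mathbb E\int_0^\infty qe^{-qt}|X_t|\,dt$, which tends to zero. Never intervening gives
$$V(x)\le h(x)/q+\operatorname{Lip}(h)\,\omega_q/q.$$
Hence $V\le v+o(1)$ uniformly on $[-1,\eta]$. This extends to $\mathbb R$, because $V\le K+V(-1)$ to the left of $-1$ and $V\le1+V(-1)$ to the right of $\eta$.

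For the lower bound, let $\tau$ be the time of the first downward intervention of any policy. Before $\tau$ we have $Z_t\ge x+X_t$. Since $h\ge qv$, $v$ is nondecreasing and $v\le1$, the policy costs at least
$$\mathbb E\Big[\int_0^\tau qe^{-qt}v(x+X_t)\,dt+e^{-q\tau}\Big]\ge\mathbb E\int_0^\infty qe^{-qt}v(x+X_t)\,dt\ge v(x)-\omega_q/\eta.$$
This proves (i). Choose positive $\varepsilon_q\to0$ with $\|V-v\|_\infty\le\varepsilon_q$.

**(ii) $\liminf q\min V\ge a$.** Let $m\in\mathcal C$ minimize $V$. Then $V(m)\le\varepsilon_q$ and $v(m)\le2\varepsilon_q$. So $V(m)+(v-3\varepsilon_q)^+$ lies below $V$ and equals $V(m)$ near $m$. By Lemma 7(b),
$$qV(m)\ge h_0(m)+\int\big(v(m+z)-3\varepsilon_q\big)^+\nu(dz).$$
If $m\notin E$, the right side is at least $a$. If $m\in E$, it is at least $f(m)-3\varepsilon_qN_+(|x_3|/2)$. Now (11) proves (ii).

**(iii) The cost of waiting.** Fix $r>0$ with $x'<x_2-r$, $x_2+r<x''$ and $x_3+2r<0$. For $x\in[x_1,x_3]$ define
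$$Q(x)=\mathbb ES^{V,x}_{\rho_r}\ge V(x).$$
We claim that $qQ(x)\to f(x)$.

Choose a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ off $(-r,r)$. If $\mathcal L$ is the generator of $X$, Dynkin's formula gives $q\,\mathbb Ee^{-q\rho_r}\le\|\mathcal L\chi\|_\infty$. Replace $V$ by $v$ in $Q$ and apply (4) to $v$. This gives
$$qQ(x)=\mathbb E\int_0^{\rho_r}qe^{-qt}f(x+X_t)\,dt+O(\varepsilon_q)\longrightarrow f(x).$$

### 6.3 No band is optimal

By (ii), (iii) and $V(x_2)\le K+V(x'')$, we have for all large $q$
$$V(x_2)<Q(x_2),\qquad V(x'')<1,\qquad V(x')<K+\min V.\tag{12}$$
Indeed, $\limsup qV(x_2)\le a+b<f(x_2)$, while $\limsup qV(x')$ and $\limsup qV(x'')$ are at most $a$.

Suppose a band policy is optimal. There are three cases.

- If $[x_2-r,x_2+r]\subset(d,u)$, the strong Markov property gives $V(x_2)=Q(x_2)$.
- If $u\le x_2+r$, the policy moves down from $x''$, so $V(x'')\ge1$.
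- If $d\ge x_2-r$, the policy moves up from $x'$, so $V(x')\ge K+\min V$.

Each case contradicts (12). ∎

## 7. Proof of Theorem 3

Let $\Pi$ be a rate-one Poisson process independent of $(\zeta_n)$, with arrival times $T_n$ and $T_0=0$. Put $X_t=\sum_{n\le\Pi_t}\zeta_n$, with the filtration generated by $\Pi$ and $X$. Its Lévy measure is the law of $\zeta_1$ restricted to $\mathbb R\setminus\{0\}$.

A discrete policy defines a continuous-time policy by making the adjustment $\xi_n$ at time $T_n$. Band policies correspond to band policies, because $X$ is constant between arrivals.

**Discounted cost.** Take $q=\beta^{-1}-1$ and holding cost $h/\beta$. Condition (H$_q$) for $h/\beta$ is exactly (H$_{1-\beta}$) for $h$. Also,
$$\mathbb Ee^{-qT_n}=\beta^n,\qquad \mathbb E\int_{T_n}^{T_{n+1}}e^{-qt}dt=\beta^{n+1},$$
so the correspondence preserves costs. Theorem 1(a) therefore gives $1\Rightarrow2$.

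For the converse, let $h$ be Lipschitz and let $\widetilde V$ be the discrete value function. It is Lipschitz, and $V\le\widetilde V$ by the correspondence. Subadditivity of $c$ gives $\widetilde V\le M\widetilde V$. The option of waiting one period gives $\widetilde V(x)\le h(x)+\beta\,\mathbb E\widetilde V(x+\zeta_1)$, that is,
$$\mathbb E\widetilde V(x+\zeta_1)-(1+q)\widetilde V(x)+h(x)/\beta\ge0.$$
By Dynkin's formula, this is the submartingale condition of Lemma 4. Hence $\widetilde V=V$. An optimal band for the discrete problem is thus optimal in continuous time, and Theorem 2 gives $2\Rightarrow1$.

**Average cost.** Use holding cost $h$, and take $\gamma$, $w$ and the band from Section 5. Stopping (10) at $T_1$ gives
$$w(x)=h(x)-\gamma+\mathbb Ew(x+\zeta_1),\qquad x\in(d,u).$$
Together with (8) for $w$, this telescopes to show that the band has average cost $\gamma$ per period.

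If a discrete policy has expected cost $a_n$ over its first $n$ periods, its continuous-time version has expected cost at most $\mathbb E\,a_{\Pi_T+1}$ on $[0,T]$. Theorem 1(b) gives
$$\gamma\le\limsup_{T\to\infty}\frac{\mathbb E\,a_{\Pi_T+1}}T\le\limsup_{n\to\infty}\frac{a_n}n.$$
So the band is optimal. ∎
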